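\documentclass[12pt,reqno,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dnp}{\mathcal{D}(n,p)}
\newcommand{\din}{d^{in}}
\newcommand{\dout}{d^{out}}
\newcommand{\deltain}{\delta^{in}}

\title{A short proof of the arborescence packing theorem\\ for random digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoppen, Parente and Sato proved that, for every $p=p(n)$, the largest number of arc-disjoint arborescences in the random digraph $\Dnp$ is asymptotically almost surely equal to a natural upper bound $\lambda$ determined by the in-degrees. We give a short proof, based on Edmonds' branching theorem and a first moment calculation that covers all $p$ with $np\to\infty$ at once. We also derive their estimates for $\lambda$ from an elementary binomial inequality, correcting and extending the range of one of them.
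\end{abstract}

\section{Introduction and main result}

Packing problems ask how many disjoint copies of a structure fit into a given graph. Degrees and edge counts give obvious upper bounds, and in random graphs these bounds are often attained. Spanning trees are a basic example. Palmer and Spencer~\cite{PS} treated random graphs of bounded minimum degree. Gao, P\'erez-Gim\'enez and Sato~\cite{GPS} then showed that, for every $p$, the spanning tree packing number of $\mathcal G(n,p)$ is $\min\{\delta,\lfloor m/(n-1)\rfloor\}$, where $\delta$ is the minimum degree and $m$ is the number of edges. This holds \emph{asymptotically almost surely} (a.a.s.), that is, with probability tending to $1$ as $n\to\infty$.

The directed problem was solved by Hoppen, Parente and Sato~\cite{HPS}. An \emph{arborescence} of a digraph $D=(V,A)$ is a spanning tree whose arcs are all directed away from one vertex, its \emph{root}. Write $\tau(D)$ for the largest size of a family of arc-disjoint arborescences, with arbitrary roots. Let $\lambda(D)$ be the largest integer such that
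\begin{equation}\label{eq:lambda}
 \sum_{v\in V}\bigl(\ell-\din(v)\bigr)^+
 =\sum_{i=0}^{\ell-1}(\ell-i)\,|\{v\colon \din(v)=i\}|\le \ell
\end{equation}
for all integers $0\le\ell\le\lambda(D)$, where $\din(v)$ is the in-degree of $v$ and $x^+=\max\{x,0\}$. The minimum in-degree is denoted by $\deltain$. The random digraph $\Dnp$ has $n$ vertices, and each ordered pair of distinct vertices forms an arc independently with probability $p$.

\begin{theorem}[Hoppen--Parente--Sato~\cite{HPS}]\label{thm:main}
For every $p=p(n)\in[0,1]$, a.a.s.
\[
 \tau(\Dnp)=\lambda(\Dnp).
\]
In addition, $\lambda=\lambda(\Dnp)$ satisfies the following.
\begin{itemize}
\item[(a)] If $(n-1)p=\log n-h$ with $h\to\infty$, then a.a.s.\ $\lambda=0$.
\item[(b)] If $(n-1)p=\log n+h$ with $h=O(\log\log n)$, then a.a.s.\ $\lambda\in\{\deltain,\deltain+1\}$.
\item[(c)] If $(n-1)p=\log n+h$ with $h/\log\log n\to\infty$, then a.a.s.\ $\lambda\sim\deltain$.
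\end{itemize}
\end{theorem}

Part (c) differs from \cite[Theorem~1.3]{HPS} in two ways.\footnote{Statements and numbering in \cite{HPS} refer to the arXiv version.} We do not need the hypothesis $h=o(\log n)$. Also, that statement has $h=\Omega(\log\log n)$, whereas the lemma that establishes it, \cite[Lemma~3.16]{HPS}, has $h=\omega(\log\log n)$, as we do. The version with $\Omega$ is false. Remark~\ref{rem:omega} gives a counterexample, together with an estimate that does hold throughout that range.

The proof in~\cite{HPS}, which is the only earlier one we know of, verifies a criterion of Frank~\cite{Frank} involving all families of disjoint vertex sets. It distinguishes four ranges of $p$ and uses sharp binomial estimates from~\cite{GPS}, an analysis of the neighbourhoods of vertices of low degree, and six expansion lemmas. We instead choose the roots first, so that one set can be checked at a time by the following classical theorem (see Lov\'asz~\cite{Lov} for a short proof). Here $\din(S)$ counts the arcs from $V\setminus S$ to $S$, and $r(S)=\sum_{v\in S}r(v)$.

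\begin{theorem}[Edmonds~\cite{Edm}]\label{thm:edmonds}
Let $D=(V,A)$ be a digraph and let $r\colon V\to\mathbb Z_{\ge0}$. There are $r(V)$ arc-disjoint arborescences in $D$, with exactly $r(v)$ of them rooted at each vertex $v$, if and only if $\din(S)\ge r(V\setminus S)$ for every non-empty $S\subseteq V$.
\end{theorem}

With suitable roots, only connected sets of at most $n/2$ vertices matter. We count these by their spanning trees, as in the standard proof of the Erd\H os--R\'enyi connectivity theorem (see, e.g., \cite[Section~5.1]{Cur}). Such a count carries a factor $n$, and our main observation is that the definition of $\lambda$ pays for this factor. Informally, at most $\lambda=O(np)$ vertices have in-degree below $\lambda$, so a given in-degree is that small with probability $O(p)$. A cut with at least two vertices on each side contains essentially two independent copies of an in-degree, so it is that small with probability $O(p^2)$. As a result, we never need the asymptotic value of $\deltain$ or of $\lambda$. Besides Theorem~\ref{thm:edmonds}, we use only Cayley's formula and the inequalities of Markov, Chebyshev and Chernoff.

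\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:def} fixes notation. Section~\ref{sec:prop} contains the probabilistic arguments, and Section~\ref{sec:main} chooses the roots and completes the proof. For $np\to\infty$, the identity $\tau=\lambda$ needs only Claim~\ref{claim:basic} and Lemmas~\ref{lem:tail}, \ref{lem:admissible}, \ref{lem:expansion} and~\ref{lem:roots}. The remaining lemmas give (a)--(c).

\section{Definitions and notation}\label{sec:def}

Let $D=(V,A)$ be a loopless digraph with $n\ge2$ vertices. We omit $D$ from the notation.

\begin{definition}[Cuts and connected sets]
For $S\subseteq V$, let $\dout(S)=\din(V\setminus S)$, and write $\dout(v)=\dout(\{v\})$. The \emph{components} of $S$ are the vertex sets of the components of the subgraph induced by $S$, with directions ignored. The set $S$ is \emph{connected} if it has exactly one component.
\end{definition}

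Let $Z_j$ be the number of vertices of in-degree at most $j$. We record three consequences of~\eqref{eq:lambda}. The second is a variant of \cite[Claim~3.14]{HPS}, and the third is also observed in~\cite{HPS}.

\begin{claim}\label{claim:basic}
\textup{(i)} $\deltain\le\lambda\le|A|/(n-1)$.\quad
\textup{(ii)} If $Z_j>j+1$, then $\lambda\le j$.\quad
\textup{(iii)} $\tau\le\lambda$.
\end{claim}

\begin{proof}
The sum in~\eqref{eq:lambda} vanishes for $\ell\le\deltain$ and is always at least $\ell n-|A|$, which gives (i). For $\ell=j+1$ it is at least $Z_j$, which gives (ii). Among $\ell$ arc-disjoint arborescences, at most $\din(v)$ have an arc entering $v$, so at least $(\ell-\din(v))^+$ are rooted at $v$. Summing over $v$ gives~\eqref{eq:lambda} for every $\ell\le\tau$.
\end{proof}

We write $B_N$ for a binomial random variable with $N$ trials and success probability $p$, and we set $\mu=(n-1)p$. Logarithms are natural. When a case distinction depends on $n$, we treat the corresponding subsequences separately.

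\section{Properties of the random digraph $\Dnp$}\label{sec:prop}

Throughout this section, $D=\Dnp$ and $n$ is sufficiently large.

\subsection{Properties of binomial random variables}

For a binomial random variable $X$ and $\eps>0$, the inequalities of Chebyshev (when $\E X>0$) and Chernoff \cite[Theorem~2.1]{JLR} give
\begin{align}
 \Pr(|X-\E X|\ge\eps\,\E X)&\le 1/(\eps^2\,\E X),\label{eq:cheb}\\
 \Pr(X\le(1-\eps)\E X)&\le e^{-\eps^2\E X/2}.\label{eq:chern}
\end{align}

\begin{definition}
An integer $k\ge0$ is \emph{admissible} if $k\le\frac32np$ and $\Pr(B_{n-1}<k)\le2p$.
\end{definition}

Since $0$ is admissible, there is a largest admissible integer. It depends only on $n$ and $p$, and it will replace the random variable $\lambda$ in our union bounds.

\begin{lemma}\label{lem:tail}
If $n\ge32$, $k$ is admissible and $N\ge2(n-2)$, then $\Pr(B_N<k)\le3p\,e^{-Np/100}$.
\end{lemma}

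\begin{proof}
One extra trial changes the number of successes with probability $p$, so
\[
 \Pr(B_{n-2}<k)\le\Pr(B_{n-1}<k)+p\le3p.
\]
The $N$ trials contain two disjoint blocks of $n-2$ trials, and hence $\Pr(B_N<k)\le(3p)^2$. Moreover, $N\ge\frac{15}{8}n$, so $k\le\frac45Np$ and~\eqref{eq:chern} gives $\Pr(B_N<k)\le e^{-Np/50}$. Take the geometric mean of the two bounds.
\end{proof}

\subsection{Degrees in $\Dnp$}

The in-degrees are independent copies of $B_{n-1}$. Thus $Z_j$ is binomial, with mean $m_j=n\Pr(B_{n-1}\le j)$. In particular,
\begin{equation}\label{eq:m0}
 m_0=n(1-p)^{n-1}\sim ne^{-\mu}\qquad\text{if }\mu=O(\log n).
\end{equation}
As in \cite[Lemma~3.11]{HPS}, we study $\deltain$ by comparing consecutive expectations. A one-sided comparison is enough, and it holds for all $p$.

\begin{lemma}\label{lem:degrees}
We have $m_j\ge(\mu/j)\,m_{j-1}$ for all $j\ge1$. If $\mu\to\infty$ and $a=a(n)$ is the least integer with $m_a\ge\mu^{-1/2}$, then a.a.s.\ $\deltain\ge a$, and
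\begin{equation}\label{eq:growth}
 m_j\ge\mu^{-1/2}(\mu/j)^{j-a}\qquad\text{for all }j>a.
\end{equation}
\end{lemma}

\begin{proof}
Summing the identity $i\Pr(B_{n-1}=i)=\mu\Pr(B_{n-2}=i-1)$ over $1\le i\le j$ gives
\[
 j\Pr(B_{n-1}\le j)\ge\mu\Pr(B_{n-2}\le j-1)\ge\mu\Pr(B_{n-1}\le j-1).
\]
This is the first assertion, and iterating it gives~\eqref{eq:growth}. Finally, Markov's inequality gives $\Pr(\deltain<a)\le m_{a-1}<\mu^{-1/2}$, where $m_{-1}=0$.
\end{proof}

\subsection{Estimating $\lambda(\Dnp)$}

\begin{lemma}\label{lem:admissible}
If $np\to\infty$ and $k$ is the largest admissible integer, then a.a.s.\ $\lambda\le k$.
\end{lemma}

\begin{proof}
If $k+1>\frac32np$, then $\lambda>k$ implies $|A|>\frac32\E|A|$ by Claim~\ref{claim:basic}(i). Otherwise, since $k+1$ is not admissible, we have $m_k>2np$. Then $\lambda>k$ implies $Z_k\le k+1\le\frac32np<\frac34m_k$ by Claim~\ref{claim:basic}(ii). In both cases, \eqref{eq:cheb} gives $\Pr(\lambda>k)\le8/(np)$.
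\end{proof}

\begin{lemma}\label{lem:abc}
Statements \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:main} hold.
\end{lemma}

\begin{proof}
By Claim~\ref{claim:basic}(ii) and~\eqref{eq:cheb}, for any integer $j=j(n)\ge0$,
\begin{equation}\label{eq:criterion}
 \text{if }\ m_j/(j+1)\to\infty,\ \text{ then a.a.s.\ }\lambda\le j.
\end{equation}
In (a), we have $m_0\sim e^{h}\to\infty$ by~\eqref{eq:m0}, so we may take $j=0$. In (b) and (c), let $a$ be as in Lemma~\ref{lem:degrees}. Then a.a.s.\ $a\le\deltain\le\lambda$, and it remains to bound $\lambda$ in terms of $a$.

For (b), fix a positive integer $C$ with $|h|\le C\log\log n$. Since $\mu\sim\log n$ and $m_0\sim e^{-h}\ge(\log n)^{-C}$, Lemma~\ref{lem:degrees} gives $m_C\ge\mu^Cm_0/C!\ge(1-o(1))/C!$. Hence $a\le C$. Now~\eqref{eq:growth} gives $m_{a+1}\ge\mu^{1/2}/(C+1)\to\infty$, so a.a.s.\ $\lambda\le a+1$ by~\eqref{eq:criterion}.

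For (c), note that $\log\mu=\log(\log n+h)=o(h)$ and $\Pr(B_{n-1}=i)\le\mu^ie^{i-\mu}$. For each fixed $i$ we therefore have $\mu^{1/2}m_i=O(\mu^{i+1}e^{-h})=o(1)$, which shows that $a\to\infty$. Fix $\eps>0$ and let $j=\lfloor(1+\eps)a\rfloor$. If $\mu\ge(1+\eps)j$, then~\eqref{eq:growth} gives
\[
 \frac{m_j}{j+1}\ge\frac{\mu^{1/2}(\mu/j)^{j-a-1}}{j(j+1)}
 \ge\frac{(1+\eps)^{\eps a-2}}{j(j+1)}\to\infty,
\]
so a.a.s.\ $\lambda\le j$. If $\mu<(1+\eps)j$, then Claim~\ref{claim:basic}(i) and~\eqref{eq:cheb} show that a.a.s.\ $\lambda\le|A|/(n-1)\le(1+\eps)\mu\le(1+\eps)^2j$. In both cases a.a.s.\ $\lambda\le(1+\eps)^3a$, and $\eps$ was arbitrary.
\end{proof}

\begin{remark}\label{rem:omega}
The conclusion of (c) fails for $h=\log\log n$. In this case $m_0\sim1/\log n$ and $m_1=m_0(1+\mu/(1-p))\to1$. Since $Z_1$ is binomial with $n$ trials, the event $\{Z_0=0,\ Z_1=1\}$ has probability tending to $1/e$. On this event, $\deltain=1$ and $\lambda\ge2$.

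For every $h=\Omega(\log\log n)$ and every fixed $\eps>0$, we do have a.a.s.\ $\deltain\le\lambda\le(1+\eps)\deltain+1$. Indeed, every subsequence has a further subsequence on which $h/\log\log n$ is bounded or tends to infinity, and there (b) or (c) applies.
\end{remark}

\subsection{Expansion properties}

The next lemma contains everything we need about cuts.

\begin{lemma}\label{lem:expansion}
If $np\to\infty$, then a.a.s.\ the following hold.
\begin{itemize}
\item[\textup{(E1)}] Every vertex $v$ satisfies $\din(v)+\dout(v)\ge\lambda$.
\item[\textup{(E2)}] Every connected set $S$ with $2\le|S|\le n/2$ satisfies $\din(S)\ge\lambda$ and $\dout(S)\ge\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:admissible}, it suffices to prove both statements with $\lambda$ replaced by the largest admissible integer $k$. The sum $\din(v)+\dout(v)$ is distributed as $B_{2(n-1)}$. By Lemma~\ref{lem:tail}, it is less than $k$ for some $v$ with probability at most $3np\,e^{-np/100}=o(1)$.

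Now fix a set $S$ of size $s$, where $2\le s\le n/2$. By Cayley's formula there are $s^{s-2}$ trees on $S$, so $S$ is connected with probability at most $s^{s-2}(2p)^{s-1}$. This event depends only on the arcs inside $S$, so it is independent of $\din(S)$ and $\dout(S)$. Each of these two variables is distributed as $B_N$, where $N=s(n-s)\ge\max\{2(n-2),sn/2\}$. By Lemma~\ref{lem:tail}, each is less than $k$ with probability at most $3p\,e^{-snp/200}$. Since $\binom ns\le(en/s)^s$, the probability that the second statement fails is at most
\[
 \sum_{2\le s\le n/2}\binom ns s^{s-2}(2p)^{s-1}\cdot6p\,e^{-snp/200}
 \le3\sum_{s\ge2}\bigl(2e\,np\,e^{-np/200}\bigr)^s=o(1).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The remaining step is deterministic.

\begin{lemma}\label{lem:roots}
Every digraph on $n\ge2$ vertices that satisfies \textup{(E1)} and \textup{(E2)} has $\tau\ge\lambda$.
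\end{lemma}

We first deduce the theorem. Statements (a)--(c) are Lemma~\ref{lem:abc}, and $\tau\le\lambda$ always holds by Claim~\ref{claim:basic}(iii). If $np\le\frac12\log n$, then (a) gives $\tau=\lambda=0$ a.a.s. If $np>\frac12\log n$, then Lemmas~\ref{lem:expansion} and~\ref{lem:roots} give $\tau=\lambda$ a.a.s.

\begin{proof}[Proof of Lemma~\ref{lem:roots}]
By (E1), we have $(\lambda-\din(v))^+\le\dout(v)$ for every $v$. The left-hand sides add up to at most $\lambda$, by~\eqref{eq:lambda}. The right-hand sides add up to $|A|$, which is at least $\lambda$ by Claim~\ref{claim:basic}(i). We can therefore choose integers $r(v)$ with
\[
 (\lambda-\din(v))^+\le r(v)\le\dout(v)\quad\text{for all }v,
 \qquad\text{and}\qquad r(V)=\lambda.
\]
We claim that every non-empty set $S$ with $|S|\le n/2$ satisfies
\begin{equation}\label{eq:two}
 \din(S)+r(S)\ge\lambda\qquad\text{and}\qquad\dout(S)\ge r(S).
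\end{equation}
For a single vertex, this holds by the choice of $r$. For a larger connected set, it follows from (E2), because $0\le r(S)\le\lambda$. In general, no arc joins two components of $S$, so each of $\din(S)$, $\dout(S)$ and $r(S)$ is the sum of its values on the components. Adding the inequalities for the components proves~\eqref{eq:two}.

The first inequality in~\eqref{eq:two} is the condition of Theorem~\ref{thm:edmonds} for $S$, and the second is the same condition for $V\setminus S$. For $V$ itself the condition is trivial. It thus holds for all non-empty sets, and there are $\lambda$ arc-disjoint arborescences.
\end{proof}

\end{document}
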